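\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Sharp bounds for threshold group testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
In threshold group testing, a pool is positive when it contains at least $t$ defective items.
Van der Hofstad, M\"uller and Riddlesden determined how many tests the constant-column design needs, assuming for $t\geq 3$ a conjecture on correlated Poisson variables.
We prove their conjecture for every $t$.
We then find the sharp phase transition of this design for every pool density and for tests with any finite set of thresholds.
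Lastly, we show that for $t=2$ and $t=3$ the constant-column design is not optimal once pools may contain repeated items.
\end{quote}

\noindent\emph{Mathematics Subject Classification}: 60C05, 60E15, 62B10, 94A15.

\section{Introduction}

Suppose that a laboratory must find the few contaminated samples in a large batch.
Its assay is rather insensitive, and reacts to a mixture only if at least $t$ contaminated portions went into it.
Time is short, so all mixtures must be prepared before any result is known.
The laboratory adopts a simple plan: every sample is divided into the same number of portions, and every portion goes into a randomly chosen mixture.
How many tests does this plan require? And can another plan do with fewer?

This is the problem of \emph{threshold group testing}, and the plan is the \emph{constant-column design}.
For $k=\lfloor n^\theta\rfloor$ defectives among $n$ items, \cite{HMR} identified a constant $c^*=c^*(\theta,t)$ such that the design fails below $c^*k\log(n/k)$ tests.
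They proved that this bound is sharp for $t=2$.
For $t\geq3$, their proof rests on an analytic statement, which they left as a conjecture.
They also asked whether the same bound applies to arbitrary designs.

We address these questions through three results.
The first proves the conjecture for every $t$, in the stronger form that its authors proposed.
The second locates the phase transition by a separate argument, which applies to every pool density and to tests with several thresholds.
The third uses this generality to beat $c^*$ for $t=2$ and $t=3$, by a design with repeated items.
The following example explains how this can happen.

\subsection{Testing a pool twice: an example}\label{sec:example}

Take $t=2$, and assume that the number of defectives in a pool is Poisson with mean $r$.
An item affects the outcome of a pool exactly when the pool contains one other defective, which has probability $re^{-r}$.
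When $\theta$ is large, the main obstacle to recovery is a defective that affects no outcome at all.
A test covers a number of items proportional to $r$, and multiplies the chance that each of them goes unnoticed by $1-re^{-r}$.
Its worth is therefore measured by $-r\log(1-re^{-r})$, whose maximum is about $0.636$.

The laboratory could also use double portions, so that a single defective triggers the assay.
This test is worth only $-r\log(1-e^{-r})\leq\log^22\approx0.480$, so it seems a poor choice.

Now run both tests on the same pool.
The first notices an item when there is one other defective, and the second when there is none.
These events are \emph{disjoint}, which is better than being independent.
At $r=1$ the pair is worth $-\log(1-2/e)\approx1.331$, or $0.665$ per test.
Pairing the better test with the worse one thus beats using the better test alone.

\subsection{Relation to earlier work}

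Group testing originates with \cite{Dorfman}.
The threshold model is due to \cite{Damaschke}, and tests with several thresholds were studied by \cite{EM} under the name of semiquantitative group testing.
For $t=1$, \cite{CGHL20} found the phase transition of the constant-column design, and \cite{CGHL21} showed that no non-adaptive design does better.

Three recent papers are closest to ours.
The first is \cite{HMR}, described above, who prove their conjecture for $t=2$ and support it numerically for $t=3$.
The second is \cite{SPOT}, who attain $c^*$ for every $t$, unconditionally and in polynomial time, with a spatially coupled design.
Their result concerns a different design, and leaves both the conjecture and the optimality of $c^*$ open.
The third is \cite{TMS}, who let every test have its own threshold.
For a fixed threshold and large $\theta$, their converse extends the lower bound $c^*$ to a wider, though still restricted, class of designs.

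Our proofs borrow several ideas.
The separate treatment of near and far alternatives, and the converse based on unnoticed items, follow \cite{CGHL20} and \cite{HMR}.
The latter also note that repeating items lowers the effective threshold.
Conditioning on the correctly guessed defectives, together with the entropy inequality in Lemma \ref{lem:entropy}, comes from the analysis of i.i.d.\ designs; see \cite{Malyutov}, \cite{AS} and \cite{SC}.
The series that we use for correlated Poisson variables goes back to \cite{Campbell}.

\subsection{Structure of the paper}

Section \ref{sec:model} sets up the model and states the conjecture.
Section \ref{sec:results} contains the results: Subsection \ref{sec:sharp} concerns the constant-column design, and Subsection \ref{sec:beyond} improves on it.
Section \ref{sec:conclusion} discusses what remains open.
The proofs are in the Appendix.

\section{Preliminaries}\label{sec:model}

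Fix $\theta\in(0,1)$.
There are $n$ items, and the set $D$ of \emph{defectives} is uniformly distributed among the sets of the known size $k=\lfloor n^\theta\rfloor$.
A \emph{pool} is a multiset of items, and a \emph{design} is a list of pools chosen independently of $D$.
For a set $A$ of items, let $N_a(A)$ be the number of members of $A$ in pool $a$, counted with multiplicity.

Given a fixed, finite and non-empty set $\cT$ of positive integers, the outcome of pool $a$ is $f(N_a(D))$, where
$$f(N)=|\{t\in\cT:N\geq t\}|.$$
Threshold group testing is the case $\cT=\{t\}$.
A set of $k$ items is \emph{consistent} if it yields the same outcomes as $D$.
A \emph{decoder} observes the design and the outcomes, and succeeds if it outputs $D$.
Logarithms are natural, $\Po(r)$ denotes a Poisson variable with mean $r$, and ``w.h.p.'' means with probability tending to $1$ as $n\to\infty$.

\begin{definition}
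In the \emph{constant-column design} with $m$ pools, every item makes $\Delta$ \emph{draws}, and each draw places one copy of the item in an independent, uniformly chosen pool.
The design has \emph{parameters} $(c,r)\in(0,\infty)^2$ if $m/(k\log(n/k))\to c$ and $k\Delta/m\to r$.
\end{definition}

In words, $c$ measures the number of pools, and the \emph{density} $r$ is the average number of defectives in a pool.
Let $H(r)$ be the entropy of $f(\Po(r))$, and let $\rho(r)=\Pr(\Po(r)+1\in\cT)$ be the probability that one more defective changes an outcome.
Define
\begin{equation}\label{eq:constants}
c_1(r)=\frac1{H(r)},\qquad c_2(r)=\frac{\theta}{-(1-\theta)\,r\log(1-\rho(r))}.
\end{equation}

\subsection{The conjecture}

Let $\cT=\{t\}$.
Set $c^*=\min_{r>0}\max\{c_1(r),c_2(r)\}$, and let $r^*$ attain the minimum.
For independent $X\sim\Po(\alpha r)$ and $Y_1,Y_2\sim\Po((1-\alpha)r)$, define
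$$q(r)=\Pr(\Po(r)<t),\qquad p(\alpha,r)=\Pr(X+Y_1<t,\ X+Y_2<t).$$
Thus $p(\alpha,r)$ is the limiting probability that a pool is negative for two sets that share a fraction $\alpha$ of their items.

\begin{conjecture}[\citealp{HMR}, Conjecture 1.2]
Let $t\geq2$, $c>c^*$ and $\alpha\in(0,1)$. With $q=q(r^*)$ and $p=p(\alpha,r^*)$,
$$1-\alpha+c\left(q\log\frac pq+(1-q)\log\frac{1-2q+p}{1-q}\right)<0.$$
\end{conjecture}

By Proposition 1.7 of \cite{HMR}, the conjecture holds for a given $t\geq2$ provided that
\begin{equation}\label{eq:strong}
p(\alpha,r^*)<q(r^*)^{2-\alpha}\quad\text{for every }\alpha\in(0,1).
\end{equation}

\section{Main results}\label{sec:results}

We first settle the performance of the constant-column design, and then use it as a building block for a better design.

\subsection{The constant-column design}\label{sec:sharp}

Our first theorem proves Inequality \eqref{eq:strong} on an interval of densities that does not depend on $\theta$.

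\begin{theorem}\label{thm:conjecture}
For every integer $t\geq2$, every $r\in[t-1,t]$ and every $\alpha\in(0,1)$,
$$p(\alpha,r)<q(r)^{2-\alpha}.$$
Moreover, $r^*\in[t-1,t]$ for every $\theta\in(0,1)$. Hence the conjecture is true.
\end{theorem}

To see the idea, note that the two sides agree at $\alpha=0$ and at $\alpha=1$, and that both are power series in $\alpha$ with non-negative coefficients.
The two sequences of coefficients thus have the same total mass.
We show that $q^{2-\alpha}$ places more of this mass on low powers, which makes it larger inside the interval.
The delicate comparison is that of the linear terms, which for $t=r=2$ are about $0.1465$ and $0.1486$.
After normalization, their difference turns out to be monotone in $r$, so it suffices to examine $r=t$.

\begin{remark}
Some restriction on $r$ is needed.
In the notation of the proof, the inequality fails for small $\alpha$ whenever $r\lambda^2>L$, and $r\lambda^2-L=(t-1)\log r+O(1)$ as $r\to\infty$.
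\end{remark}

The next theorem shows that the phase transition itself requires no such restriction, nor a single threshold.

\begin{theorem}\label{thm:sharp}
Fix $\cT$ and $\theta$, and consider a constant-column design with parameters $(c,r)$.
\begin{enumerate}
\item[(i)] If $c>\max\{c_1(r),c_2(r)\}$, then w.h.p.\ $D$ is the only consistent set.
\item[(ii)] If $c<\max\{c_1(r),c_2(r)\}$, then the success probability of every decoder tends to $0$.
\end{enumerate}
\end{theorem}

The condition $c>c_1$ says that the outcomes carry enough information, and $c>c_2$ says that every defective affects some outcome.
The conjecture arises when one counts alternative sets on average over the draws of the defectives.
Rare draws may dominate such an average.
We exclude them at the outset, which is possible because $D$ has only $2^k$ subsets while there are far more than $k$ pools.

\subsection{Beyond the constant-column design}\label{sec:beyond}

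Theorem \ref{thm:sharp} allows us to make the example of Subsection \ref{sec:example} rigorous.
Testing one pool at several concentrations amounts to a single test with several thresholds, whose cost we now know.

\begin{theorem}\label{thm:beyond}
Let $t\in\{2,3\}$ and $\theta\in[2/3,1)$.
There is a design, all of whose tests have threshold $t$, under which w.h.p.\ $D$ is the only consistent set, and which uses at most $\kappa_t\,c^*k\log(n/k)$ tests, where $\kappa_2=0.99$ and $\kappa_3=0.95$.
\end{theorem}

So when pools are multisets, as in the definition of \cite{SPOT}, the constant $c^*$ is not the information-theoretic limit.
This contrasts with the case $t=1$.

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The role of repeated items}

The design in Theorem \ref{thm:beyond} repeats items systematically.
\cite{HMR} stress that their conclusions mainly concern designs that do not, and Theorem \ref{thm:beyond} does not decide whether $c^*$ is optimal among such designs.
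Nor does it cover $t\geq4$, where repetition no longer yields all the thresholds $1,\dots,t$.

\subsection{Summary}

The constant-column design has a sharp phase transition at $c^*k\log(n/k)$ tests for every fixed $t$, and the inequality that was conjectured for this purpose holds.
The same description extends to every density and every finite set of thresholds.
Two questions stand out.
The first is the exact optimum over all designs, already for $t=2$.
The second is computational: our decoder searches over all consistent sets, and it is natural to ask whether spatial coupling attains the bound of Theorem \ref{thm:beyond} in polynomial time.

\appendix
\section{Appendices}

\subsection{Proof of Theorem \ref{thm:conjecture}}

\begin{proof}
Fix $t\geq2$ and write $s=t-1$. As functions of $r$, let
$$\varphi=\Pr(\Po(r)=s),\qquad L=-\log q,\qquad\lambda=\varphi/q.$$
Then $q'=-\varphi$ and $\varphi'=\varphi(s/r-1)$, so $L'=\lambda$ and $\lambda'=\lambda(s/r-1+\lambda)$.
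By Lemma \ref{lem:teicher} below,
\begin{equation}\label{eq:median}
3e^{-2}\leq q(t)<\tfrac12<q(t-1).
\end{equation}
In particular, $0<L<1$ on $[t-1,t]$.

\medskip\noindent\emph{Step 1: the location of $r^*$.}
By \eqref{eq:median}, the binary entropy $H(r)$ of $q(r)$ is strictly increasing on $(0,t-1]$ and strictly decreasing on $[t,\infty)$.
The same holds for $-r\log(1-\varphi)=\sum_{j\geq1}r\varphi^j/j$.
Indeed, the $j$th term is a multiple of $r^{1+js}e^{-jr}$, which increases up to $s+1/j\in(t-1,t]$ and decreases afterwards.
Since $\rho=\varphi$, both $c_1$ and $c_2$ strictly decrease on $(0,t-1]$ and strictly increase on $[t,\infty)$.
Hence $r^*\in[t-1,t]$.

\medskip\noindent\emph{Step 2: $r\lambda^2<L$ on $[t-1,t]$.}
Let $N\sim\Po(r)$, and let $V$ be distributed as $s-N$ conditional on $N\leq s$.
Since $\E[N;N\leq s]=r(q-\varphi)$,
$$\mu:=\E[V]=s-r+r\lambda.$$
For $r\geq s$, the Poisson probabilities are non-decreasing on $\{0,\dots,s\}$, so every value of $V$ has probability at most $\Pr(V=0)=\lambda$.
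Adding to $V$ an independent uniform variable on $[0,1]$ gives a non-negative variable with density at most $\lambda$.
The mean of such a variable is at least $1/(2\lambda)$, so $2\mu+1\geq1/\lambda$.
Therefore, for $r\geq s$,
$$(r\lambda^2-L)'=\lambda^2+2\lambda^2(s-r+r\lambda)-\lambda=\lambda^2\left(1+2\mu-\tfrac1\lambda\right)\geq0.$$

It remains to check that $t\varphi(t)^2<q(t)^2\log(1/q(t))$.
Rounded to four decimals, the values for small $t$ are as follows.
$$
\begin{array}{c|cccc}
t&e^t\varphi(t)&e^tq(t)&t\varphi(t)^2&q(t)^2\log(1/q(t))\\\hline
2&2&3&0.1465&0.1486\\
3&9/2&17/2&0.1506&0.1540\\
4&32/3&71/3&0.1527&0.1571\\
5&625/24&523/8&0.1539&0.1591\\
6&324/5&899/5&0.1548&0.1605
\end{array}
$$
For $t>6$, Stirling's bound $t!>\sqrt{2\pi t}\,(t/e)^t$ and the identity $\varphi(t)=t^te^{-t}/t!$ give $t\varphi(t)^2<1/(2\pi)<0.16$.
The function $x^2\log(1/x)$ increases on $(0,1/2]$, so by Lemma \ref{lem:teicher} the last column stays above $0.16$.
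This completes the step.

\medskip\noindent\emph{Step 3: two power series.}
The generating function of $(X+Y_1,X+Y_2)$ is
$$e^{r(z-1)+r(w-1)+\alpha r(z-1)(w-1)}=\sum_{j\geq0}\frac{(\alpha r)^j}{j!}\left(\partial_r^je^{r(z-1)}\right)\left(\partial_r^je^{r(w-1)}\right).$$
The series converges uniformly on compact subsets of $\mathbb C^2$.
Summing the coefficients of $z^iw^l$ over $i,l\leq s$ yields the first of the expansions
$$p(\alpha,r)=\sum_{j\geq0}a_j\alpha^j,\quad a_j=\frac{r^jq^{(j)}(r)^2}{j!};\qquad
q^{2-\alpha}=\sum_{j\geq0}b_j\alpha^j,\quad b_j=\frac{q^2L^j}{j!}.$$
Note that $a_0=b_0$, and that $\sum_ja_j=\sum_jb_j=q$ by taking $\alpha=1$.

Fix $r\in[t-1,t]$. By Step 2, $a_1=q^2r\lambda^2<b_1$.
For the next term, put $y=r-s\in[0,1]$, so that $q''=\varphi y/r$ and $r\lambda=y+\mu$.
Since $q\geq\varphi(1+s/r)$, we have $\lambda\leq r/(r+s)\leq2/3$, and so $\mu\geq\Pr(V\geq1)\geq1/3$.
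Using Step 2 again,
$$\frac{a_2}{b_2}=\frac{\lambda^2y^2}{L^2}\leq\frac{y^2}{(r\lambda)^2}=\left(\frac y{y+\mu}\right)^2\leq\frac9{16}.$$

\medskip\noindent\emph{Step 4: the comparison.}
Fix $\alpha\in(0,1)$. Since $\sum_{j\geq1}(b_j-a_j)=0$,
$$q^{2-\alpha}-p(\alpha,r)=\sum_{j\geq1}(b_j-a_j)(\alpha^j-\alpha^3).$$
The first term is positive, the second is at least $\frac7{16}b_2\alpha^2(1-\alpha)$, and the third vanishes.
For $j\geq4$, we have $a_j\geq0$ and $0\leq\alpha^3-\alpha^j\leq(j-3)\alpha^2(1-\alpha)$.
Also, $b_j\leq q^2L^2/j!$ because $L<1$.
Thus,
$$q^{2-\alpha}-p(\alpha,r)\geq\alpha^2(1-\alpha)\,q^2L^2\Big(\frac7{32}-\sum_{j\geq4}\frac{j-3}{j!}\Big)>0,$$
as the last sum equals $\frac{11}2-2e<0.07$.
Together with Step 1, this gives \eqref{eq:strong}, and the conjecture follows.
\end{proof}

\begin{lemma}[\citealp{Teicher}]\label{lem:teicher}
Over the positive integers, $u_t=\Pr(\Po(t)\leq t-1)$ strictly increases to $1/2$, and $v_t=\Pr(\Po(t)\leq t)$ strictly decreases to $1/2$.
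\end{lemma}

\begin{proof}
The function $\psi(x)=\Pr(\Po(x)=t)$ strictly decreases on $[t,t+1]$, and
$$u_{t+1}-u_t=\psi(t)-\int_t^{t+1}\psi>0,\qquad v_{t+1}-v_t=\psi(t+1)-\int_t^{t+1}\psi<0.$$
The limits follow from the central limit theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Write $T=\max\cT$, $H=H(r)>0$ and $\rho=\rho(r)\in(0,1)$.
Note that $k=o(m)$ and $\Delta=((1-\theta)cr+o(1))\log n$. Hence
$$(1-\rho)^\Delta=n^{-\gamma+o(1)},\qquad\text{where }\gamma=-(1-\theta)cr\log(1-\rho)=\theta c/c_2(r).$$
We say that pool $a$ is \emph{open} for a set $A$ if $N_a(A)+1\in\cT$, and \emph{critical} if $N_a(D)\in\cT$.

\medskip\noindent\emph{Step 1: all subsets of $D$ are regular.}
For $K\subseteq D$ with $|K|=\alpha k$, let $P_K$ be the empirical distribution, over the $m$ pools, of the pair
$$\big(\min\{N_a(K),T\},\ \min\{N_a(D\setminus K),T\}\big).$$
Let $Q_\alpha$ be the law of $(\min\{X,T\},\min\{Y,T\})$, for independent $X\sim\Po(\alpha r)$ and $Y\sim\Po((1-\alpha)r)$.

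The two counts in a pool are independent binomial variables.
The total variation distance between $\mathrm{Bin}(M,1/m)$ and $\Po(\nu)$ is at most $M/m^2+|M/m-\nu|$, so $\E[P_K]-Q_\alpha\to0$ uniformly in $K$.
Changing one of the $k\Delta$ draws of the defectives changes an entry of $P_K$ by at most $2/m$.
By the bounded-differences inequality \citep{McDiarmid}, for fixed $\varepsilon>0$, an entry deviates from its mean by more than $\varepsilon$ with probability at most
$$2\exp\left(-\frac{\varepsilon^2m^2}{2k\Delta}\right)=e^{-\Omega(m)}.$$
There are only $2^k=e^{o(m)}$ sets $K$.
So, for some sequence $\varepsilon_n\to0$, the event
$$R=\left\{\|P_K-Q_{|K|/k}\|_\infty\leq\varepsilon_n\text{ for every }K\subseteq D\right\}$$
holds w.h.p.
On $R$, the fraction of pools that are open for $K$ is $\rho+o(1)$ whenever $|K|=k-o(k)$.

Steps 2--4 prove Part (i), so we assume there that $\gamma>\theta$ and $cH>1$.

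\medskip\noindent\emph{Step 2: every defective lies in many critical pools.}
Fix a small $\delta>0$. For $v\in D$, let $R_v$ be the event that at least $(\rho-\delta)m$ pools are open for $D\setminus\{v\}$.
This event does not depend on the draws of $v$, and it contains $R$ for large $n$.
Given $R_v$, the probability that at most $2\delta\Delta$ draws of $v$ land in these pools is at most
$$\binom{\Delta}{\lfloor2\delta\Delta\rfloor}(1-\rho+\delta)^{(1-2\delta)\Delta}.$$
Since $\gamma>\theta$, we can choose $\delta$ so that this is $o(1/k)$.

Call a draw of $v$ a \emph{repeat} if it lands in a pool that $v$ has already drawn.
The probability of at least $\delta\Delta/2$ repeats is at most $2^\Delta(\Delta/m)^{\delta\Delta/2}=o(1/k)$.
If there are fewer, then at most $\delta\Delta$ draws of $v$ lie in pools that $v$ draws more than once.
A pool that is open for $D\setminus\{v\}$ and is drawn exactly once by $v$ is critical.
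By a union bound, w.h.p.\ every defective lies in at least $\delta\Delta$ critical pools.

For Steps 3 and 4, fix $D$ and the draws of its members so that this property and $R$ both hold.
Every other set of size $k$ has the form $K\cup W$, where $K\subseteq D$, $W\cap D=\emptyset$ and $|W|=|D\setminus K|=\ell\geq1$.
The $\ell\Delta$ draws of $W$ are still independent and uniform.

\medskip\noindent\emph{Step 3: near alternatives.}
Let $\ell\leq\eta k$, where $\eta>0$ is a small constant.
A critical pool contains at most $T$ defectives, so $D\setminus K$ meets $u\geq\delta\Delta\ell/T$ critical pools.
Each of these has a lower outcome under $K$ than under $D$.
Hence $K\cup W$ can be consistent only if each of them receives a draw of $W$.
Assigning a distinct draw to each pool shows that this has probability at most $(\ell\Delta/m)^u$.

For large $n$ we have $\ell\Delta/m\leq2r\eta$.
As $\Delta=\Theta(\log n)$, we can fix $\eta$ so that $(2r\eta)^{\delta\Delta/T}\leq n^{-3}$ for large $n$.
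There are at most $n^{2\ell}$ pairs $(K,W)$, so the expected number of consistent sets with $1\leq\ell\leq\eta k$ is at most $\sum_{\ell\geq1}n^{-\ell}=o(1)$.

\medskip\noindent\emph{Step 4: far alternatives.}
Let $\ell=(1-\alpha)k>\eta k$ and $\nu=\ell\Delta/m=(1-\alpha)r+o(1)$.
The counts $N_a(W)$ are distributed as $m$ independent $\Po(\nu)$ variables conditioned on having the sum $\ell\Delta$.
The conditioning event has probability at least $1/(e\sqrt{\ell\Delta})$.
Define
$$g_\nu(i,j)=\log\Pr\big(f(i+\Po(\nu))=f(i+j)\big).$$
This quantity is unchanged when $i$ and $j$ are truncated at $T$. Therefore,
$$\Pr(K\cup W\text{ is consistent})\leq e\sqrt{\ell\Delta}\,\exp\Big(m\sum_{i,j\leq T}P_K(i,j)\,g_\nu(i,j)\Big).$$
Each of the finitely many functions $\nu\mapsto g_\nu(i,j)$ is finite and continuous on $[\eta r/2,2r]$.
By the event $R$, uniformly in $K$, the last sum equals
$$\sum_{i,j\leq T}Q_\alpha(i,j)\,g_{(1-\alpha)r}(i,j)+o(1)=-\mathsf H\big(f(X+Y)\mid X\big)+o(1),$$
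where $\mathsf H$ denotes Shannon entropy.
By Lemma \ref{lem:entropy} below, this is at most $-(1-\alpha)H+o(1)$.

The number of pairs $(K,W)$ is at most $2^k(en/\ell)^\ell=\exp((1-\alpha)m/c+o(m))$.
So the expected number of consistent sets with $\ell>\eta k$ is at most
$$k\exp\big(-\eta(H-1/c)m+o(m)\big)=o(1).$$
This proves Part (i).

\medskip\noindent\emph{Step 5: Part (ii) when $c<c_1(r)$.}
On $R$, the empirical distribution of the outcomes is within $o(1)$ of the law of $f(\Po(r))$.
There are at most $e^{m(H+o(1))}$ such outcome vectors.
Once the design and any randomness of the decoder are fixed, each vector is decoded correctly for at most one value of $D$.
Since $\binom nk\geq(n/k)^k=e^{m(1/c+o(1))}$ and $H<1/c$, the success probability is at most $o(1)+e^{m(H-1/c+o(1))}=o(1)$.

\medskip\noindent\emph{Step 6: Part (ii) when $c<c_2(r)$.}
Now $\gamma<\theta$. Fix $\gamma'\in(\gamma,\theta)$, let $S$ consist of the first $\lceil n^{\gamma'}\rceil$ defectives, and let $K=D\setminus S$.
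Call an item outside a set $A$ \emph{quiet} for $A$ if its draws land in distinct pools, none of which is open for $A$.

Expose the draws of $K$. W.h.p.\ a fraction $\rho+o(1)$ of the pools is open for $K$.
The members of $S$ are then quiet for $K$ independently, each with probability $(1-\rho+o(1))^\Delta=n^{-\gamma+o(1)}$.
So w.h.p.\ some of them are, and we let $v$ be the first.

Condition on which members of $S$ are quiet, and on the draws of $v$.
Any other member of $S$ shares a pool with $v$ with probability $O(\Delta^2/m)$.
For a quiet member, this holds because each of its draws is uniform over $(1-\rho+o(1))m$ pools.
For any other member, it holds because we have conditioned its draws on an event of probability $1-o(1)$.
Since $|S|\Delta^2/m\to0$, w.h.p.\ $v$ shares no pool with the rest of $S$.
Then $N_a(D)=N_a(K)+1\notin\cT$ in every pool of $v$, so removing $v$ from $D$ changes no outcome.

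Finally, expose the draws of the non-defective items.
On $R$, they are quiet for $D\setminus\{v\}$ independently, each with probability $n^{-\gamma+o(1)}$, so w.h.p.\ at least $n^{1-\gamma-o(1)}$ of them are.
Replacing $v$ by any one of these gives a consistent set.
Given the design and the outcomes, $D$ is uniform over the consistent sets.
Hence the success probability of every decoder tends to $0$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\alpha\in[0,1]$ be rational, and let $X\sim\Po(\alpha r)$ and $Y\sim\Po((1-\alpha)r)$ be independent. Then $\mathsf H(f(X+Y)\mid X)\geq(1-\alpha)H(r)$.
\end{lemma}

\begin{proof}
Write $\alpha=i/M$. Let $Z_1,\dots,Z_M$ be independent $\Po(r/M)$ variables, and let $F=f(Z_1+\dots+Z_M)$.
By independence and symmetry, the mutual informations
$$I_j=I(F;Z_j\mid Z_1,\dots,Z_{j-1})=I(Z_M;F,Z_1,\dots,Z_{j-1})$$
are non-decreasing in $j\in\{1,\dots,M\}$. By the chain rule, their sum is $\mathsf H(F)=H(r)$.
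Since $F$ depends on $Z_1,\dots,Z_i$ only through their sum,
\[\mathsf H(f(X+Y)\mid X)=\mathsf H(F\mid Z_1,\dots,Z_i)=\sum_{j>i}I_j\geq(1-\alpha)H(r).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:beyond}}

\begin{proof}
Fix $t\in\{2,3\}$ and write $\vartheta=\theta/(1-\theta)\geq2$.
Take a constant-column design with parameters $(c,1)$.
For every pool and every $w\in\{1,\dots,t\}$, perform one test in which all multiplicities of the pool are multiplied by $w$.
This test is positive if and only if $N_a(D)\geq\lceil t/w\rceil$.
For $t\in\{2,3\}$, these thresholds are exactly $1,\dots,t$.
So the $t$ tests of a pool reveal its outcome for $\cT=\{1,\dots,t\}$.

For this $\cT$ and $r=1$, the outcome distribution is $(\frac1e,\frac1e,1-\frac2e)$ if $t=2$, and $(\frac1e,\frac1e,\frac1{2e},1-\frac5{2e})$ if $t=3$.
In both cases the last entry is $1-\rho(1)$. Hence,
$$
\begin{array}{llll}
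t=2:&H(1)>1.087,&-\log(1-\rho(1))>1.33,&t\max\{c_1(1),c_2(1)\}<1.504\,\vartheta;\\
t=3:&H(1)>1.249,&-\log(1-\rho(1))>2.52,&t\max\{c_1(1),c_2(1)\}<1.202\,\vartheta.
\end{array}
$$
By Theorem \ref{thm:sharp}(i), recovery is possible with at most $1.504\,\vartheta k\log(n/k)$ tests if $t=2$, and with at most $1.202\,\vartheta k\log(n/k)$ tests if $t=3$.

We now bound $c^*$ from below.
With $\varphi(r)=\Pr(\Po(r)=t-1)$, Eq.\ \eqref{eq:constants} gives $c^*\geq\vartheta/G_t$, where $G_t=\sup_{r>0}\{-r\log(1-\varphi(r))\}$.
Note that $\varphi\leq1/e$.
The function $(-\log(1-x)-x)/x^2$ is increasing and is below $0.671$ at $x=1/e$, so
$$G_t\leq\sup_r\,r\varphi(r)+0.671\sup_r\,r\varphi(r)^2.$$
The two suprema are attained at $r=t$ and $r=t-\frac12$, respectively. This yields
$$G_2\leq4e^{-2}+0.671\cdot\tfrac{27}8e^{-3}<0.655,\qquad G_3\leq\tfrac{27}2e^{-3}+0.671\cdot\tfrac{3125}{128}e^{-5}<0.783.$$
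Since $\vartheta\leq G_tc^*$, the theorem follows from $1.504\cdot0.655<0.99$ and $1.202\cdot0.783<0.95$.
\end{proof}

\end{document}
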